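# Tightness and the depth of amalgamated free products

Claude

*Autonomous unpublished manuscript*

## Annotated Content

**§0 Introduction**

**§1 On producing long chains in free products**

[We improve Shelah's construction. The base $A$ may be any algebra with a free sequence of the right length, the second factor is $A\times 2$, and the colouring need only be transitive and unbounded.]

**§2 If $t(A)$ is small, then the depth grows little**

[We prove in ZFC that if $B,C$ have depth $\le\kappa$, then $B\oplus_A C$ has depth $\le\kappa^+\cdot\kappa^{t(A)}$, whatever the cardinality of $A$.]

**§3 On omitting cardinals from the spectrum**

[Consistently, for every $A$, the spectrum contains only the cardinals which §1 puts there in ZFC.]

**§4 On regular ultraproducts**

[In the same model, the depth of a regular ultraproduct is at most the ultraproduct of the depths.]

## §0 Introduction

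Problems 10 and 11 of Monk [M96] concern the depth of the free product $B\oplus_A C$ over a common subalgebra $A$. Shelah [Sh652, §1] proved in ZFC that it can exceed the depths of both factors, and introduced the following spectrum. (Items of [Sh652] are quoted by their labels in the arXiv source.)

**0.1 Definition.** Let $A$ be an infinite Boolean algebra.

1) $\mathrm{Sp}(A)$, called $SpDpFP(A)$ in [Sh652], is the class of $\kappa$ for which some $B,C\supseteq A$ satisfy
$$\mathrm{Depth}(B)+\mathrm{Depth}(C)\le\kappa<\mathrm{Depth}(B\oplus_A C).$$

2) A sequence $\langle a_i:i<\theta\rangle$ in $A$ is *free* if $\bigcap_{i\in u}a_i-\bigcup_{i\in v}a_i\ne0$ whenever $u,v\subseteq\theta$ are finite and $u$ lies entirely below $v$. The *tightness* $t(A)$ is the supremum of the cardinalities of free sequences.

Shelah asked what the spectrum of a given $A$ is, and what happens away from singular cardinals [Sh652, 0.E, 1.0B, 1.0C]. Our main result is the following.

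**0.2 Theorem.** Below, $A$ ranges over all infinite Boolean algebras.

1) If $\kappa\ge\mathrm{Depth}(A)$ and $A$ has a free sequence of length $\mathrm{cf}(\kappa)$, then $\kappa\in\mathrm{Sp}(A)$.

2) If $B,C\supseteq A$ have depth $\le\kappa$, then $\mathrm{Depth}(B\oplus_A C)\le\kappa^+\cdot\kappa^{t(A)}$.

3) If there is a proper class of supercompact cardinals, then in some class forcing extension GCH holds and, for every $A$,
$$\mathrm{Sp}(A)=\{\kappa\ge\mathrm{Depth}(A):A\text{ has a free sequence of length }\mathrm{cf}(\kappa)\}.$$
In ZFC, this description is correct at every $\kappa$ such that $(t(A),\kappa]$ contains a strongly compact cardinal.

4) If $V=L$, then $\mathrm{Sp}(A)=\{\kappa:\kappa\ge\mathrm{Depth}(A)\}$ for every $A$.

So, granting the consistency of the large cardinals, part (1) is the best possible ZFC theorem on membership in the spectrum. The main work is in parts (2) and (3).

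**0.3 Remark.** 1) The non-existence results [Sh652, 1.4, 1.7, 1.8A] treat chains whose length has cofinality $>2^{|A|}$, one length at a time. Parts (2) and (3) make no demand on $|A|$, and (3) includes all successors of singulars.

2) Examples over every infinite $A$ are announced in [Sh652], while [M04] lists Problem 11 as only partly solved. Part (1) gives such examples at every $\kappa\ge\mathrm{Depth}(A)$ of cofinality $\aleph_0$.

3) The closest later work concerns ultraproducts over an index set $I$. Garti and Shelah [GS08], [GS11] showed that if $\kappa=\kappa^{|I|}$ bounds the depths of the factors, then $\kappa^+$ bounds the depth of the ultraproduct. Stage A of 2.4 adapts their device of comparing two elements through a third, found by elementarity. Shelah [Sh853] excludes the gap above a compact cardinal, under suitable assumptions.

4) The model in §3 is essentially the one in which Lambie-Hanson [LH] obtained the global narrow system property. Our use of two generic filters is related to the two simultaneous plays in [Sh652, 1.8A].

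Monk's Problem 12 asks for a ZFC example of $\mathrm{Depth}(\prod_iB_i/D)>|\prod_i\mathrm{Depth}(B_i)/D|$. Under the same consistency assumption, §4 shows that there is none with $D$ regular. We do not settle the remaining case.

**0.4 Question.** Is it consistent that there is no such example for any ultrafilter?

**0.5 Notation.** A $\lambda$-chain is a strictly increasing sequence of length $\lambda$. We write $\mathrm{Depth}^+(B)\le\mu$ if $B$ has no $\mu$-chain, and $\mathrm{Length}^+(B)\le\mu$ if it has no linearly ordered subset of size $\mu$.

The algebra $A$ is always infinite, so it has a free sequence of length $\omega$. Let $Z=\mathrm{Ult}(A)$ and $\hat a=\{q\in Z:a\in q\}$.

For $B\supseteq A$, $b,c\in B$ and $Y\subseteq Z$, write $b\le_Yc$ if $b\cap a\le c$ for some $a\in A$ with $Y\subseteq\hat a$. Write $\le_q$ for $\le_{\{q\}}$; it gives the order of the quotient $B/q$ by the filter which $q$ generates. We use the following freely.

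- The relation $\le_Y$ is transitive, and $\{b:b\le_Yc\}$ is an ideal.
- If $b\le_Yc$ and $b\le_{Y'}c$, then $b\le_{Y\cup Y'}c$.
- The set $\{q:b\le_qc\}$ is open. If it includes $\hat a$, then $b\cap a\le c$ by compactness.

## §1 On producing long chains in free products

We state the improved construction (1.2) and compare it with Shelah's (1.3). After two observations we prove it and deduce 0.2(1),(4).

**1.1 Definition.** Let $\theta<\mu\le\lambda$ be infinite cardinals, with $\theta,\mu$ regular. $\mathrm{Tr}(\lambda,\mu,\theta)$ means that some $\mathbf c:[\lambda]^2\to\theta$ satisfies:

(a) $\mathbf c\{\alpha,\gamma\}\le\max(\mathbf c\{\alpha,\beta\},\mathbf c\{\beta,\gamma\})$ for $\alpha<\beta<\gamma$;

(b) for every $X\in[\lambda]^\mu$, the range of $\mathbf c$ on $[X]^2$ is unbounded in $\theta$.

**1.2 Claim.** Assume $\mathrm{Tr}(\lambda,\mu,\theta)$, and let $A$ have a free sequence of length $\theta$. *Then* there are $B,C\supseteq A$ such that:

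(α) $|B|=|A|+\lambda$ and $C\cong A\times2$;

(β) $B\oplus_AC$ has a $\lambda$-chain;

(γ) if $\mathrm{Depth}^+(A)\le\mu$, then $\mathrm{Depth}^+(B),\mathrm{Depth}^+(C)\le\mu$;

(δ) if $|A|<\mu$, then $\mathrm{Length}^+(B),\mathrm{Length}^+(C)\le\mu$.

**1.3 Remark.** For regular $\mu$ this contains [Sh652, 1.1]. Our clause 1.1(a) is clause (b) of the hypothesis $\boxtimes_{\lambda,\mu,\theta}$ there, and 1.1(b) follows from the case $n=1$ of its clauses (c) and (e). We do not treat singular $\mu$; the spectrum involves only $\mu=\kappa^+$.

**1.4 Observation.** Assume

(a) $\theta$ is regular and $A$ has a free sequence of length $\theta$;

(b) $f_\alpha\in\prod_{i<\theta}B_i$ for $\alpha<\lambda$;

(c) if $\alpha<\beta$, then $f_\alpha(i)<f_\beta(i)$ for all large $i<\theta$.

*Then* $A$ embeds into $A\times\prod_iB_i$ and into $C=A\times2$ so that the following holds. If $B$ is generated by the first copy of $A$ and the elements $(0,f_\alpha)$, then $B\oplus_AC$ has a $\lambda$-chain.

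*Proof.* Let $\langle a_i:i<\theta\rangle$ be free. Choose $z_j\in Z$ with $a_i\in z_j\Leftrightarrow i\le j$, and choose $p\in\bigcap_{i<\theta}\mathrm{cl}\{z_j:j\ge i\}$. Every $a_i$ belongs to $p$. Regarding ultrafilters as $\{0,1\}$-valued homomorphisms, use the embeddings
$$a\mapsto(a,\langle z_i(a):i<\theta\rangle),\qquad a\mapsto(a,p(a)).$$

Put $b_\alpha=(0,f_\alpha)$. Let $\alpha<\beta$, and let $f_\alpha(j)<f_\beta(j)$ for all $j\ge i$. Then $b_\alpha\cap a_i\le b_\beta$. Each $a\in p$ belongs to some $z_j$ with $j\ge i$, so $b_\beta\cap a\not\le b_\alpha$. Thus $B/p$ has a $\lambda$-chain.

The space $\mathrm{Ult}(C)$ is $Z$ together with one isolated point lying over $p$. Since $\mathrm{Ult}(B\oplus_AC)$ is the fibre product over $Z$, we get $B\oplus_AC\cong B\times B/p$. $\square_{1.4}$

For a partial order $P$, let $F(P)$ be its poset algebra (see [ABKR]). Its points are the upward closed sets $u\subseteq P$, and it is generated by the sets $x_s=\{u:s\in u\}$ for $s\in P$. So $s<t$ implies $x_s\subsetneq x_t$. A finite $w\subseteq P$ *supports* $c\in F(P)$ if $u\cap w$ determines whether $u\in c$.

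No novelty is claimed for the next observation; compare the work of Brenner and Monk on tree algebras and of Heindorf on semigroup algebras.

**1.5 Observation.** 1) If $w$ and $w'$ support $c$, then so does $w\cap w'$.

2) If $\mu>\aleph_0$ is regular and $F(P)$ has a linearly ordered subset of size $\mu$, then so does $P$.

*Proof.* 1) We may assume $P=w\cup w'$. Let $u,u'$ agree on $w\cap w'$. Pass from $u$ down to $u\cap u'$ and then up to $u'$ through upward closed sets, changing one point at a time. Each changed point is outside $w$ or outside $w'$, so membership in $c$ never changes.

2) We use a selection principle.

$(*)$ Let $L$ be linearly ordered, let $m_c$ ($c\in L$) be finite and nonempty, and let $R$ be transitive. Suppose that for $c<d$ each member of $m_c$ is $R$-related to some member of $m_d$. Then there are $y_c\in m_c$ with $y_c\,R\,y_d$ whenever $c<d$.

[Why? For finite $L$ choose successively. The general case follows by compactness.]

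Let $L\subseteq F(P)$ be linearly ordered of size $\mu$. We may assume its members have supports $w_c$ forming a $\Delta$-system with root $r$. For some $v\subseteq r$, putting $e=\{u:u\cap r=v\}$, the sets $c\cap e$ take $\mu$ values. So we may assume that all $c\in L$ are subsets of $e$.

The least member of $e$ is the upward closure $u^*={\uparrow}v$. By thinning $L$, and taking complements in $e$ if necessary, we may assume that every $c\in L$ is nonempty and omits $u^*$.

The set $m_c=\{{\uparrow}(u\cap w_c):u\in c\}$ is a finite nonempty subset of $c$. If $c\subseteq d$, each member of $m_c$ includes a member of $m_d$. By $(*)$, choose $u_c\in m_c$ with $u_d\subseteq u_c$ whenever $c\subseteq d$.

Put $s_c=(u_c\cap w_c)\setminus u^*$. It is nonempty because $u_c\neq u^*$, and it is disjoint from $r$. If $c\subseteq d$, each member of $s_d$ lies in $u_c\setminus u^*$, hence above a member of $s_c$. Apply $(*)$ to the reverse order of $L$. As the sets $s_c$ are pairwise disjoint, we get $\mu$ pairwise comparable members of $P$. $\square_{1.5}$

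*Proof of 1.2.*

*Stage A: Construction and depth.* Let $P_i$ be $\lambda$ with the order $\alpha<_i\beta$ iff $\alpha<\beta$ and $\mathbf c\{\alpha,\beta\}\le i$. By 1.1 and 1.5(2), $\mathrm{Length}^+(F(P_i))\le\mu$. Apply 1.4 with $B_i=F(P_i)$ and $f_\alpha(i)=x_\alpha$. This gives (α) and (β).

A $\mu$-chain in a product of at most $\theta$ algebras increases strictly $\mu$ times in some one coordinate. This gives (γ).

*Stage B: Length.* Let $|A|<\mu$, so $|C|<\mu$. Suppose $L\subseteq B$ is linearly ordered of size $\mu$. Write each $b\in L$ as a Boolean term in parameters from $A$ and generators $(0,f_\alpha)$, $\alpha\in w_b$, listed increasingly. By thinning we may assume:

- the term and the parameters do not depend on $b$;
- the sets $w_b$ form a $\Delta$-system with root $r$;
- the increasing bijections between the $w_b$ fix $r$ and preserve $\mathbf c$.

For each $i$, the projection of $L$ to $F(P_i)$ has size $<\mu$. So some $R\in[\lambda]^{<\mu}$ includes a support of every member of every such projection. Choose $b\ne b'$ in $L$ with $w_b\setminus r$ disjoint from $R$. By 1.5(1), $r$ supports each coordinate $b(i)$.

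Given an upward closed $u\subseteq P_i$, choose an upward closed $\tilde u$ whose trace on $w_b$ corresponds to $u\cap w_{b'}$ under the increasing bijection. Then
$$u\in b'(i)\iff\tilde u\in b(i)\iff u\in b(i).$$
So $b(i)=b'(i)$ for all $i$. The $A$-coordinates agree too, and so $b=b'$, a contradiction. $\square_{1.2}$

**1.6 Conclusion.** Parts (1) and (4) of 0.2 hold.

*Proof.* For (1), let $\theta=\mathrm{cf}(\kappa)$. There is a $\kappa^+$-sequence in ${}^\theta\kappa$ which is strictly increasing modulo bounded sets.

[Why? It suffices to dominate any given $g_\zeta$ ($\zeta<\kappa$). If $\kappa$ is regular, use $g(i)=\sup_{\zeta<i}(g_\zeta(i)+1)$. Otherwise let infinite cardinals $\kappa_i$ increase to $\kappa$, work in $\prod_i\kappa_i^+$, and take the supremum over $\zeta<\kappa_i$.]

Apply 1.4 with every $B_i$ the interval algebra of $\kappa$. As in Stage A, $B$ and $C$ have no $\kappa^+$-chain.

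For (4), part (1) covers $\kappa=\aleph_0$. For uncountable $\kappa$, Jensen's $\square_\kappa$ holds in $L$, and hence so does $\square(\kappa^+)$. By [LHR, Theorem A], for regular $\theta<\lambda$, the principle $\square(\lambda)$ gives a subadditive colouring $[\lambda]^2\to\theta$ which is unbounded on every set of size $\lambda$. In particular $\mathrm{Tr}(\kappa^+,\kappa^+,\aleph_0)$ holds, and 1.2 applies. $\square_{1.6}$

## §2 If $t(A)$ is small, then the depth grows little

We move a chain from the free product to a quotient $B/p$ (2.3), and then give a criterion for lifting it to $B$ (2.4). The criterion is used again in §3.

**2.1 Theorem.** If $B,C\supseteq A$ have depth $\le\kappa$, then $\mathrm{Depth}(B\oplus_AC)\le\kappa^+\cdot\kappa^{t(A)}$.

We begin with known topological facts. Part (1) is Arhangel'skiĭ's free sequence argument. Part (3) belongs to the elementary submodel technique of Dow and Bandlow. Below, $\chi$ is a large enough regular cardinal.

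**2.2 Fact.** Assume $\theta>\aleph_0$ is regular and $A$ has no free sequence of length $\theta$.

1) If $E\subseteq Z$ and $p\in\mathrm{cl}(E)$, then $p\in\mathrm{cl}(Y)$ for some $Y\in[E]^{<\theta}$.

2) A decreasing sequence of open subsets of $Z$, of regular length $\ge\theta$, has open intersection.

3) If $A\in N\prec H(\chi)$ and ${}^{<\theta}N\subseteq N$, then for every $a\in A$ some $a'\in A\cap N$ belongs to exactly the same members of $Z\cap N$ as $a$.

*Proof.* 1) Let $E'=\bigcup\{\mathrm{cl}(Y):Y\in[E]^{<\theta}\}$. By regularity, $E'$ includes the closure of each of its subsets of size $<\theta$. Suppose $p\notin E'$. We choose $a_\xi\in p$ and $z_\xi\in E'$ by recursion on $\xi<\theta$.

Take $a_\xi\in p$ belonging to no $z_\eta$ with $\eta<\xi$. Pick a point of $E$ in each finite intersection of the sets $\hat a_\eta$, $\eta\le\xi$. By compactness, the closure of these points contains some $z_\xi\in\bigcap_{\eta\le\xi}\hat a_\eta$.

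Now $a_\eta\in z_\xi\Leftrightarrow\eta\le\xi$. So $\langle a_{1+\xi}:\xi<\theta\rangle$ is free, a contradiction.

2) By (1), the union of the complements is closed.

3) Let $K=\mathrm{cl}(Z\cap N)$. It suffices to show that $A\cap N$ separates the points of $K$, since a separating field of clopen subsets of a compact space contains all clopen sets.

Let $q,q'\in K$ and $e\in q\setminus q'$. By (1), $q,q'\in\mathrm{cl}(Y)$ for some $Y\in[Z\cap N]^{<\theta}$. Both $Y$ and $Y\cap\hat e$ belong to $N$, so some $e'\in A\cap N$ has the same trace on $Y$ as $e$. It then has the same trace on $\mathrm{cl}(Y)$, so $e'\in q\setminus q'$. $\square_{2.2}$

**2.3 Observation.** Assume $\lambda$ is regular, $A$ has no free sequence of length $\lambda$, and $B\oplus_AC$ has a $\lambda$-chain. *Then* for some $p\in Z$, either $B/p$ or $C/p$ has a $\lambda$-chain.

*Proof.* Let $\langle d_\alpha:\alpha<\lambda\rangle$ be the chain. Choose $q_\alpha\in Z$ with $d_{\alpha+1}\not\le_{q_\alpha}d_\alpha$, and choose $p\in\bigcap_\alpha\mathrm{cl}\{q_\xi:\xi\ge\alpha\}$.

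By 2.2(1), for every $\alpha$ there is $\beta<\lambda$ with $p\in\mathrm{cl}\{q_\xi:\alpha\le\xi<\beta\}$. The closed set $\{q:d_\beta\not\le_qd_\alpha\}$ contains these $q_\xi$, hence $p$. So $(B\oplus_AC)/p\cong(B/p)\oplus(C/p)$ has a $\lambda$-chain.

Now use the theorem of McKenzie and Monk [McM]: for regular uncountable $\lambda$, a free product of two Boolean algebras has a $\lambda$-chain only if one of the factors does. $\square_{2.3}$

**2.4 Main Lemma.** Assume

(a) $\aleph_0<\theta\le\lambda$ are regular, $A\subseteq B$, and $A$ has no free sequence of length $\theta$;

(b) $p\in Z$, $\Lambda$ is an infinite cardinal, and $\bar b=\langle b_\alpha:\alpha<\Lambda\rangle$ is a sequence in $B$ which is strictly increasing in $B/p$;

(c) $\langle M_\xi:\xi<\lambda\rangle$ is an increasing sequence of elementary submodels of $H(\chi)$ with union $N$, such that $A,B,p,\bar b\in M_0$ and
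$$M_\xi\in M_{\xi+1},\qquad{}^{<\theta}M_\xi\subseteq M_\xi,\qquad\delta_\xi:=\sup(M_\xi\cap\Lambda)<\Lambda;$$

(d) $J$ is an ideal of $B\cap N$, and for every $\alpha\in N\cap\Lambda$ some $a\in p\cap N$ satisfies $b_\alpha\cap a\in J$;

(e) for all $S\in[J]^{<\theta}$ and $Y\in[Z\cap N]^{<\theta}$ there is $\beta<\Lambda$ such that $c\le_Yb_\beta$ for every $c\in S$.

*Then* $B$ has a $\lambda$-chain.

*Proof.* Note that $N\prec H(\chi)$, that ${}^{<\theta}N\subseteq N$, and that every $\delta_\xi$ belongs to $N$.

*Stage A: For each $\xi$ there is $a\in p$ such that $c\cap a\le b_{\delta_\xi}$ for all $c\in J\cap M_\xi$.*

Write $M=M_\xi$ and $\delta=\delta_\xi$. If the assertion fails, $p$ is in the closure of
$$\{y\in Z:c\not\le_yb_\delta\text{ for some }c\in J\cap M\}.$$
So there are $Y\in[Z]^{<\theta}$ with $p\in\mathrm{cl}(Y)$, and $c_y\in J\cap M$ with $c_y\not\le_yb_\delta$ for $y\in Y$.

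The points of $Y$ need not belong to $M$, so we replace them. Let $y\in Y$. By elementarity, $\hat a$ meets $Z\cap M$ for every $a\in y\cap M$. Hence by compactness some $y'\in\mathrm{cl}(Z\cap M)$ satisfies $y'\cap M=y\cap M$. By 2.2(1), there is one $Y'\in[Z\cap M]^{<\theta}$ whose closure contains all the $y'$.

Both $Y'$ and $\{c_y:y\in Y\}$ belong to $M$. By (e) and elementarity, some $\beta\in M\cap\Lambda$ satisfies $c_y\le_{Y'}b_\beta$ for all $y\in Y$. For each $y$, this has a witness $a_y\in A\cap M$. Since $Y'\subseteq\hat a_y$, we have $a_y\in y'$, and hence $a_y\in y$. Therefore
$$c_y\le_yb_\beta\quad\text{for every }y\in Y.$$
But $b_\beta\le_pb_\delta$ and $p\in\mathrm{cl}(Y)$, so $b_\beta\le_yb_\delta$ for some $y\in Y$. This contradicts the choice of $c_y$.

*Stage B: For each $\xi$, the following ideal of $A\cap N$ meets $p$:*
$$I_\xi=\{a\in A\cap N:(\exists d\in J)(\forall c\in J\cap M_\xi)\ c\cap a\le d\}.$$

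Take $a$ from Stage A and $a'\in A\cap N$ from 2.2(3). Since $p\in N$, we have $a'\in p$. Let $c\in J\cap M_\xi$. Then $c\le_qb_{\delta_\xi}$ for every $q\in Z\cap N$ containing $a'$. By elementarity this holds for every $q\in Z$ containing $a'$, so $c\cap a'\le b_{\delta_\xi}$.

By (d), we may shrink $a'$ within $p\cap N$ so that $d=b_{\delta_\xi}\cap a'\in J$. This $d$ witnesses $a'\in I_\xi$.

*Stage C: One $a^*\in p$ belongs to all the $I_\xi$.*

The sets $O_\xi=\{q\in\mathrm{Ult}(A\cap N):q\cap I_\xi\ne\emptyset\}$ are open, decrease with $\xi$, and contain $p\cap N$. The subalgebra $A\cap N$ has no free sequence of length $\theta$. So by 2.2(2), some $a^*\in p\cap N$ defines a clopen subset of $\bigcap_\xi O_\xi$. By compactness, $a^*\in I_\xi$ for every $\xi$.

*Stage D: The chain.*

Let $J^*=\{c\in J:c\le a^*\}$. A subset of $J^*$ of size $<\lambda$ lies in some $M_\xi$. By Stage C it has an upper bound in $J^*$.

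Also, $J^*$ has no largest member. Given $c\in J^*$, clause (e) with $Y=\{p\}$ and elementarity give $\beta\in N\cap\Lambda$ with $c\le_pb_\beta$. By (d), $c'=b_{\beta+1}\cap a\cap a^*\in J^*$ for some $a\in p\cap N$. By (b), $c'\not\le c$.

So we can choose a $\lambda$-chain in $J^*$ by recursion. $\square_{2.4}$

*Proof of 2.1.* Let $\tau=t(A)$ and $\mu=(\kappa^+)^\tau=\kappa^+\cdot\kappa^\tau$. Put
$$\theta=\tau^+,\qquad\lambda=\max(\kappa^+,\theta),\qquad\Lambda=\mu^+.$$
Then $\lambda\le\mu=\mu^{<\theta}$.

Suppose $B\oplus_AC$ has a $\Lambda$-chain. By 2.3 and symmetry, there are $p,\bar b$ as in 2.4(b). Choose models as in 2.4(c), each of size $\mu$. Then $\delta=\sup(N\cap\Lambda)<\Lambda$. Define
$$J=\{c\in B\cap N:c\le_{Z\cap N}b_\delta\}.$$
This is an ideal of $B\cap N$, and 2.4(e) holds with $\beta=\delta$.

For 2.4(d), let $\alpha\in N\cap\Lambda$. Choose $a\in p$ with $b_\alpha\cap a\le b_\delta$, and take $a'\in p\cap N$ from 2.2(3). The complement of $a\mathbin\triangle a'$ witnesses $b_\alpha\cap a'\in J$.

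By 2.4, $B$ has a $\kappa^+$-chain, a contradiction. $\square_{2.1}$

**2.5 Remark.** Both terms of the bound are attained. In $L$ the bound equals $\kappa^+$ for every $A$ and every $\kappa\ge t(A)$, and it is attained by 0.2(4).

In ZFC, let $\kappa$ be a singular strong limit of cofinality $\theta>\aleph_0$, and let $A$ be free on $\theta$ generators. Then $\boxtimes_{\kappa^\theta,\kappa^+,\theta}$ holds by [Sh652, 1.2$(*)_2$], so 1.2 gives depth exactly $\kappa^{t(A)}$.

We also get a converse to 1.2.

**2.6 Claim.** If $|A|\le\kappa$ and $\kappa\in\mathrm{Sp}(A)$, then $\mathrm{Tr}(\kappa^+,\kappa^+,\theta)$ holds for some regular $\theta\le|A|$. Hence, by 1.2, this condition characterizes the members $\kappa\ge|A|$ of $\mathrm{Sp}(A)$ whenever $A$ is countable or free.

*Proof.* By 2.3 we have $B\supseteq A$ with no $\kappa^+$-chain, and $\langle b_\alpha:\alpha<\kappa^+\rangle$ strictly increasing in some $B/p$.

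Call a filter $F\subseteq p$ *good* if, for some $X\in[\kappa^+]^{\kappa^+}$, any $\alpha<\beta$ in $X$ satisfy $b_\alpha\cap a\le b_\beta$ for some $a\in F$. Then $p$ is good, and no principal filter is.

Take a good $F$, with witness $X$, having the least possible number $\sigma$ of generators. Write $F$ as an increasing union of filters $F_i$ ($i<\mathrm{cf}(\sigma)$), each with fewer generators. Colour $\alpha<\beta$ in $X$ by the least $i$ such that $F_i$ contains a suitable $a$. Clause 1.1(a) is clear, and 1.1(b) holds because no $F_i$ is good. $\square_{2.6}$

## §3 On omitting cardinals from the spectrum

In 2.1 the ideal $J$ came from a term $b_\delta$ lying beyond $N$, which required a longer chain. We now obtain $J$ from a generic ultrafilter instead, and show that it lies in the ground model. A forcing is *$\theta$-closed* if decreasing sequences of length $<\theta$ have lower bounds.

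**3.1 Definition.** Let $\aleph_0<\theta<\lambda$ be regular. $\mathrm{Cp}(\lambda,\theta)$ means that some $\theta$-closed forcing $\mathbb Q$, possibly trivial, forces the existence of an ultrafilter $U$ of $\mathcal P(\lambda)^V$ such that:

(a) $U$ contains all co-bounded sets;

(b) if, in $V$, a function $f$ on $\lambda$ has at most $2^\sigma$ values for some $\sigma<\theta$, then $f$ is constant on a member of $U$.

Such a $U$ is closed under intersections of $<\theta$ sets $X_i$. Indeed, the sequence of these sets lies in $V$, and (b) applies to $\beta\mapsto\{i:\beta\in X_i\}$.

**3.2 Claim.** Assume

(a) $\mathrm{Cp}(\kappa^+,\theta)$ and $\kappa=\kappa^{<\theta}$;

(b) $A$ has no free sequence of length $\theta$.

*Then* $\kappa\notin\mathrm{Sp}(A)$.

*Proof.* Let $\lambda=\kappa^+$. Suppose $B\supseteq A$, $p\in Z$, and $\langle b_\alpha:\alpha<\lambda\rangle$ is strictly increasing in $B/p$. By 2.3 it suffices to find a $\lambda$-chain in $B$.

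*Stage A: Two generic ideals.*

Let $G_0\times G_1$ be generic for $\mathbb Q\times\mathbb Q$, with corresponding ultrafilters $U_\ell\in V[G_\ell]$. Work in $V^*=V[G_0\times G_1]$. It has no new sequences of length $<\theta$ of members of $V$, and $\theta$ remains regular.

Clause (b) remains true in $V^*$. Otherwise, in $V$, we could decide the terms of a free sequence along a decreasing $\theta$-sequence of conditions. Freeness is finitary, so the decided sequence would be free.

We keep the letter $Z$ for $\mathrm{Ult}(A)^V$ and write $Z^*$ for $\mathrm{Ult}(A)^{V^*}$. For $Y\in[Z]^{<\theta}$ and $\ell<2$, define ideals of $B$ in $V[G_\ell]$ by
$$J_\ell(Y)=\{c\in B:\{\beta:c\le_Yb_\beta\}\in U_\ell\},\qquad J_\ell=\bigcap_{Y\in[Z]^{<\theta}}J_\ell(Y).$$

Call $T\subseteq B$ *dominated* if for all $S\in[T]^{<\theta}$ and $Y\in[Z]^{<\theta}$ some $\beta<\lambda$ satisfies $c\le_Yb_\beta$ for every $c\in S$. Each $J_\ell$ is dominated, by the completeness of $U_\ell$. So is each singleton $\{b_\alpha\}$. We also have:

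$(*)$ For all $\beta<\lambda$, $Y\in[Z]^{<\theta}$ and $\ell<2$, there is $e\in p$ with $b_\beta\in J_\ell(Y\cap\hat e)$.

[Why? In $V$, choose $e_\gamma\in p$ for $\gamma>\beta$ with $b_\beta\cap e_\gamma\le b_\gamma$. The map $\gamma\mapsto Y\cap\hat e_\gamma$ is constant on some $X\in U_\ell$. Take $e=e_\gamma$ for any $\gamma\in X$.]

*Stage B: If $T\in V^*$ is dominated and $\ell<2$, then some $a\in p$ satisfies $c\cap a\in J_\ell$ for all $c\in T$.*

Suppose not. For each $a\in p$, choose $c_a\in T$ and $Y_a\in[Z]^{<\theta}$ with $c_a\cap a\notin J_\ell(Y_a)$. Then
$$K_a=\{e\in A:c_a\cap a\in J_\ell(Y_a\cap\hat e)\}$$
is a proper ideal of $A$ containing $-a$. Choose $q_a\in Z^*$ disjoint from $K_a$, so that $a\in q_a$.

It follows that $p\in\mathrm{cl}\{q_a:a\in p\}$ in $Z^*$. By 2.2(1), applied in $V^*$, there is $P\in[p]^{<\theta}$ with $p\in\mathrm{cl}\{q_a:a\in P\}$.

Let $Y=\bigcup_{a\in P}Y_a$. As $T$ is dominated, some $\beta$ satisfies $c_a\le_Yb_\beta$ for all $a\in P$. Take $e\in p$ from $(*)$, and then $a\in P$ with $e\in q_a$. For $U_\ell$-almost all $\gamma$,
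$$c_a\cap a\ \le_{Y_a\cap\hat e}\ b_\beta\ \le_{Y_a\cap\hat e}\ b_\gamma.$$
So $e\in K_a\cap q_a$, a contradiction.

*Stage C: Returning to $V$.*

Apply Stage B to $T=J_{1-\ell}$ for $\ell=0,1$, and let $a^*\in p$ be the intersection of the two resulting elements. Then
$$J:=\{c\in J_0:c\le a^*\}=\{c\in J_1:c\le a^*\}.$$
This subset of $B$ lies in both $V[G_0]$ and $V[G_1]$. By mutual genericity, $J\in V$.

The ideal $J$ is dominated. By Stage B for $T=\{b_\alpha\}$, for each $\alpha<\lambda$ there is $a\in p$ with $b_\alpha\cap a\in J$. Both properties hold in $V$.

In $V$, use $\kappa=\kappa^{<\theta}$ to choose models of size $\kappa$ as in 2.4(c), with $\Lambda=\lambda$ and $J\in M_0$. Then $J\cap N$ satisfies 2.4(d) by elementarity, and 2.4(e) because $J$ is dominated. So $B$ has a $\lambda$-chain. $\square_{3.2}$

The next claim uses standard lifting arguments (see [Cu] and [LH, §5]). We check the exact property that we need.

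**3.3 Claim.** If there is a proper class of supercompact cardinals, then some class forcing extension $W$ satisfies GCH and $\mathrm{Cp}(\lambda,\theta)$ for all regular $\aleph_0<\theta<\lambda$.

*Proof.*

*Stage A: One collapse.* Let $\theta>\aleph_0$ be regular and $\nu>\theta$ supercompact. Let $G*H$ be generic for $\mathrm{Col}(\theta,{<}\nu)*\dot{\mathbb R}$, where $\mathbb R$ is separative and $\nu$-directed closed. We show that $V[G*H]$ satisfies $\mathrm{Cp}(\lambda,\theta)$ for every regular $\lambda\ge\nu$.

We may assume that the underlying set of $\mathbb R$ is an ordinal. Take $\rho$ larger than this ordinal, $\lambda$, and the size of the two-step forcing. Let $j:V\to M$ have critical point $\nu$, with $j(\nu)>\rho$ and ${}^\rho M\subseteq M$.

Put $\mathbb S=\mathrm{Col}(\theta,[\nu,j(\nu)))$. In $M[G]$, the cardinal $j(\nu)$ is inaccessible and $\mathbb R$ is $\theta$-closed of smaller size. By the absorption theorem for the Lévy collapse [Cu, §14], $\mathbb R\times\mathbb S$ is then forcing equivalent to $\mathbb S$. So if $K\subseteq\mathbb S$ is generic over $V[G*H]$, we can lift $j$ to
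$$j:V[G]\to M[G^+]=M[G][H][K].$$

The set $j[H]$ belongs to $M[G^+]$ and is directed of size $<j(\nu)$. So it has a lower bound in $j(\mathbb R)$. Forcing below this bound lifts $j$ to $V[G*H]$.

This last forcing is $\theta$-closed in $V[G*H][K]$, since every sequence of ordinals of length $<\theta$ there lies in $V$, hence in $M$. So the whole extension of $V[G*H]$ is by $\theta$-closed forcing.

Now $\sup j[\lambda]<j(\lambda)$. Let
$$U=\{X\in\mathcal P(\lambda)^{V[G*H]}:\sup j[\lambda]\in j(X)\}.$$
Clause 3.1(a) is clear. Clause 3.1(b) holds because, in $V[G*H]$, $2^\sigma<\nu=\mathrm{crit}(j)$ for all $\sigma<\theta$.

*Stage B: The iteration.* Use the class length iteration, with inverse limits at limit ordinals, given by
$$\mathbb P_{\xi+1}=\mathbb P_\xi*\mathrm{Col}(\dot\theta_\xi,{<}\nu_\xi).$$
Here $\nu_\xi$ is the least supercompact cardinal above $|\mathbb P_\xi|$. The cardinal $\theta_\xi$ is the least uncountable regular cardinal of $V[G_\xi]$ which is $\ge\nu_\eta$ for all $\eta<\xi$.

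The tail from stage $\xi$ is $\theta_\xi$-directed closed. So the final model $W$ satisfies ZFC, each $\theta_\xi$ stays regular, and $\theta_\xi^+=\nu_\xi=\theta_{\xi+1}$ in $W$.

Every uncountable regular cardinal $\theta$ of $W$ is some $\theta_\xi$. [Why? Let $\xi$ be least with $\theta\le\theta_\xi$. Then $\theta\ge\nu_\eta$ for all $\eta<\xi$, so $\theta=\theta_\xi$ by minimality.]

The bounded subsets of $\theta_\xi$ lie in $V[G_\xi]$, where there are fewer than $\nu_\xi$ of them. Hence $2^{<\theta_\xi}=\theta_\xi$ in $W$, and GCH follows.

Finally, let $\theta=\theta_\xi<\lambda$ be regular in $W$, and choose $\zeta>\xi+1$ with $\theta_\zeta>\lambda$. By the Lévy–Solovay theorem, $\nu_\xi$ is supercompact in $V[G_\xi]$. So Stage A gives $\mathrm{Cp}(\lambda,\theta)$ in $V[G_\zeta]$. The remaining tail adds no $\lambda$-sequences of members of $V[G_\zeta]$, so the same forcing and name work in $W$. $\square_{3.3}$

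**3.4 Conclusion.** Part (3) of 0.2 holds.

*Proof.* Every member of $\mathrm{Sp}(A)$ is $\ge\mathrm{Depth}(A)$. By 0.2(1), it remains to exclude those $\kappa$ for which $A$ has no free sequence of length $\mathrm{cf}(\kappa)$. Let $\theta$ be the least regular cardinal which is not the length of a free sequence in $A$. Then $\aleph_0<\theta\le\mathrm{cf}(\kappa)$.

In $W$, GCH gives $\kappa^{<\theta}=\kappa$, so 3.2 applies.

Suppose instead that $\nu\in(t(A),\kappa]$ is strongly compact. Then $\theta\le t(A)^+<\nu$, and a uniform $\nu$-complete ultrafilter on $\kappa^+$ witnesses $\mathrm{Cp}(\kappa^+,\theta)$. By Solovay's theorem [So], $\rho^{<\nu}=\rho$ for all regular $\rho\ge\nu$. As $\mathrm{cf}(\kappa)\ge\theta$, this gives $\kappa^{<\theta}=\kappa$, and again 3.2 applies. $\square_{3.4}$

## §4 On regular ultraproducts

In [Sh652, §5], $\square_\kappa$ is used to build algebras of depth $\le\kappa$ with an ultraproduct of depth $>\kappa$. The method of §3 shows that when $\kappa=\kappa^{|I|}$, some hypothesis beyond ZFC is needed.

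**4.1 Claim.** Assume

(a) $\mathrm{Cp}(\kappa^+,\theta)$ and $\kappa=\kappa^{<\theta}$;

(b) $D$ is an ultrafilter on $I$ and $|I|<\theta$;

(c) $\mathrm{Depth}(B_i)\le\kappa$ for $i\in I$.

*Then* $\mathrm{Depth}(\prod_iB_i/D)\le\kappa$.

*Proof.* Let $\lambda=\kappa^+$, and suppose $\langle f_\alpha/D:\alpha<\lambda\rangle$ is a $\lambda$-chain. Write $\alpha<_i\beta$ if $\alpha<\beta$ and $f_\alpha(i)<f_\beta(i)$. So $e(\alpha,\beta)=\{i:\alpha<_i\beta\}\in D$ for $\alpha<\beta$.

*Stage A.* With $U_0,U_1$ as in 3.2, put $T_i^\ell=\{\alpha:\{\beta:\alpha<_i\beta\}\in U_\ell\}$. This set is downward closed under $<_i$. By 3.1(b) for $e(\alpha,\cdot)$, and by completeness, we have:

$(*)_1$ For each $\alpha$, $\{i:\alpha\in T^\ell_i\}\in D$.

$(*)_2$ If $E\subseteq I$ and $\alpha_i\in T_i^\ell$ for $i\in E$, then some $\beta$ satisfies $\alpha_i<_i\beta$ for all $i\in E$.

The set $I^*=\{i:T_i^0=T_i^1\}$ belongs to $D$. [Why? No new subsets of $I$ are added. So otherwise, by symmetry, there are $E\in D$ and $\alpha_i\in T_i^0\setminus T_i^1$ for $i\in E$. Take $\beta$ from $(*)_2$, and by $(*)_1$ take $i\in E$ with $\beta\in T_i^1$. Then $\alpha_i\in T_i^1$, a contradiction.]

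By mutual genericity, $\langle T_i^0:i\in I^*\rangle\in V$. We return to $V$ and write $T_i$ for $T_i^0$.

*Stage B.* Choose increasing $M_\xi\prec H(\chi)$ for $\xi<\lambda$, of size $\kappa$ and closed under sequences of length $<\theta$. Require $M_\xi\in M_{\xi+1}$, $I\subseteq M_0$ and $\langle{<_i}:i\in I\rangle\in M_0$. Let $\delta_\xi=\sup(M_\xi\cap\lambda)$ and
$$E_\xi=\{i\in I^*:\text{some }\alpha\in T_i\cap M_\xi\text{ has }\alpha\not<_i\delta_\xi\}.$$
Choose witnesses $\alpha_i$ for $i\in E_\xi$. Their sequence belongs to $M_\xi$, so $(*)_2$ holds for it with some $\beta\in M_\xi$. Then $E_\xi$ is disjoint from $e(\beta,\delta_\xi)$, so $E_\xi\notin D$.

By $(*)_1$, choose $i_\xi\in I^*\setminus E_\xi$ with $\delta_\xi\in T_{i_\xi}$. Some $i$ equals $i_\xi$ for $\lambda$ many $\xi$. For $\eta<\xi$ among these, $\delta_\eta\in T_i\cap M_\xi$, and so $\delta_\eta<_i\delta_\xi$. This contradicts (c). $\square_{4.1}$

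**4.2 Conclusion.** In the model $W$ of 3.3, if $D$ is a regular ultrafilter on an infinite set $I$ and the $B_i$ are infinite, then
$$\mathrm{Depth}\Big(\prod_{i\in I}B_i/D\Big)\le\Big|\prod_{i\in I}\mathrm{Depth}(B_i)/D\Big|.$$

*Proof.* Let $\kappa_i=\mathrm{Depth}(B_i)$, and let $\kappa$ be the right side. Then $\kappa_i\le\kappa$ for almost all $i$, and we may assume this for all $i$.

By regularity there are finite $s_i\subseteq I$ such that each $k\in I$ lies in $s_i$ for almost all $i$. Fix representatives for the members of $\prod_i\kappa_i/D$. Send a sequence $\langle g_k:k\in I\rangle$ of representatives to the class of $i\mapsto\langle g_k(i):k\in s_i\rangle$. This map is one-to-one, so $\kappa^{|I|}=\kappa$. Apply 4.1 with $\theta=|I|^+$. $\square_{4.2}$

**4.3 Remark.** 1) By [Sh652, §5], the inequality in 4.2 fails in $L$. So it is independent of ZFC, relative to the large cardinals.

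2) A ZFC example at every singular $\kappa=\kappa^{|I|}>2^{|I|}$ was announced in a preprint version of [Sh853] and is reported in [M04]. The later paper [GS13] lists Problem 12 as open. By 4.1, the announced statement fails in $W$.
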